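\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\ee}{\mathsf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The boundary scaling limit of the heat kernel]
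{A short proof of the semi-classical heat kernel asymptotics at the boundary of a complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smoothly bounded domain satisfying condition $Z(q)$ in a complex
manifold, and the $\dbar$-Neumann Laplacian $\Box^q_k$ twisted by the $k$-th power
of a holomorphic line bundle. Hsiao, Marinescu and Zhu described the scaling limit
of the kernel of $e^{-\frac tk\Box_k^q}$ at a boundary point. We give a short
proof, which works throughout with the first order operator $\dbar+\dbar^*$.
A common core identifies the limit, a Bernstein inequality proved by integration by
parts gives smooth convergence, and separation of variables gives the explicit
kernel. We also correct two points in the original statement: a sign, and the
dependence of the limit on a parameter of the metric.

\bigskip
\noindent{\sc Mathematics Subject Classification}: 32W05, 32W30, 58J35.

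\smallskip
\noindent{\sc Keywords}: $\dbar$-Neumann problem, heat kernel, scaling limit,
Bernstein inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact complex manifold, the heat kernel of a high power $L^k$ of a line
bundle is governed, at distances of order $k^{-1/2}$, by a harmonic oscillator.
Bismut \cite{Bi87} used this to prove Demailly's Morse inequalities \cite{De85};
see \cite[\S1.6]{MM07} for another proof and \cite{LMMW26} for a recent extension.
A boundary brings in the $\dbar$-Neumann condition, which is not elliptic. The
corresponding heat equation, without a large parameter, was studied by Stanton
\cite{S80} and Tie \cite{T97} on Siegel domains and by Beals and Stanton
\cite{BS87} in general. Berman \cite{Be05} analyzed the harmonic forms with values
in $L^k$ near a boundary by means of an anisotropic scaling and $k$-dependent
metrics.

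Hsiao, Marinescu and Zhu \cite{HMZ26} carried out such a scaling for the heat
kernel, building on the CR case treated in \cite{HZ23}. Our aim is a simpler proof
of their boundary scaling theorem, including the formula for the limit.

Let $M=\{r<0\}$ be a relatively compact domain with smooth boundary $X$ in a
complex manifold of dimension $n$. For each $k$, change a given Hermitian metric by
multiplying the squared length of $\dbar r$ by a positive function $\chi_k(r)$. We
assume that
\begin{equation}\label{profile}
a_k(r):=k\chi_k(r/k)\longrightarrow a(r),\qquad 0<a(r)\le C(1+r^2),
\end{equation}
with all derivatives on compact subsets of $(-\infty,0]$, and we call $a$ the
\emph{profile}. The metrics of \cite{HMZ26} satisfy \eqref{profile}. Let $\Box_k^q$
be the resulting $\dbar$-Neumann Laplacian on $L^k$-valued $(0,q)$-forms. At a point
of $X$ with Levi eigenvalues $\lambda_1,\dots,\lambda_{n-1}$, magnify the complex
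tangential directions by $\sqrt k$ and the complex normal direction by $k$. In the
limit $M$ becomes
\[
M_0=\Big\{(z,z_n)\in\C^{n-1}\times\C:\ \im z_n+\sum_{j<n}\lambda_j|z_j|^2<0\Big\},
\]
and the metric of $L^k$ becomes a quadratic weight $\phi_0(z)$.

\begin{thm}[Boundary scaling limit]\label{intro1}
Under condition $Z(q)$ and \eqref{profile}, the rescaled kernels of
$e^{-\frac tk\Box^q_k}$ converge, with all derivatives on compact subsets of
$\R_+\times\ol M_0\times\ol M_0$, to the heat kernel of the $\dbar$-Neumann
Laplacian of $M_0$ with weight $\phi_0$ and profile $a$.
\end{thm}

\begin{thm}[Model heat kernel]\label{intro2}
For $a=1$ and arbitrary $\lambda_j$ and $\phi_0$, the model heat kernel is the
Fourier integral \eqref{model} of a Mehler kernel times a heat kernel on the
half-line. The latter has a Robin condition on tangential forms and a Dirichlet
condition on normal forms.
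\end{thm}

The precise versions are Theorems~\ref{main} and~\ref{modelthm}. They correspond to
\cite[Theorems 1.1 and 4.1]{HMZ26} and \cite[Theorems 1.2, 3.1 and 3.4]{HMZ26}, with
the same geometric hypotheses and the same mode of convergence. They differ from
the printed statements in two respects, and both changes are necessary.

First, the term containing the error function has the opposite sign
(Remark~\ref{sign}). Second, the metric of \cite{HMZ26} has $\chi_k=1/k$ only in a
layer of width $R/k$, with $R$ fixed. Its profile $a_R$ is not constant, and the
limit kernel detects this even inside the layer (Remark~\ref{fixedR}). We determine
the limit for each fixed $R$. We obtain the kernel with $a=1$, which is the one
asserted in \cite{HMZ26}, when $R\to\infty$, either together with $k$ or after it.
The applications in \cite[\S5]{HMZ26} are not considered here.

The proof in \cite{HMZ26} expands the rescaled second order operator and invokes
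Kohn's estimates in all Sobolev orders, with constants independent of $k$. It bounds
the kernels through Sobolev spaces of negative order, following \cite{HZ23}. A
subsequential limit is then identified by checking the heat equation, both boundary
conditions and the initial condition. The model kernel is assembled from the heat
kernel of the Kohn Laplacian and correction terms. We replace these steps by three
observations on $D=\dbar+\dbar^*$.
\begin{enumerate}
\item In an orthonormal frame, $D$ has a single boundary condition, which is
algebraic and independent of $k$. The rescaled operators therefore converge on a
core, and so their heat operators converge strongly. No estimate is needed for this.
\item The span of the eigenforms with eigenvalue at most $E$ is finite dimensional
and invariant under $D^2$. Taking suprema over its unit ball lets us absorb top
order terms. The basic estimate and two integrations by parts then bound $m$
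derivatives by $C_mE^m$, and the kernel bounds follow by summation. Only Sobolev
norms of non-negative integer order occur.
\item After a Fourier transform, the model operator $D$ is a sum of two
anticommuting operators in separate variables. Its heat kernel is thus a product.
\end{enumerate}
Every estimate that has to be uniform in $k$ is proved below. From the theory of the
$\dbar$-Neumann problem we quote only two qualitative facts: H\"ormander's density
lemma, and Kohn's regularity theorem for a fixed $k$, which already underlies the
statement of Theorem~\ref{intro1}.

The tools are classical, and our contribution is the way they are combined. The
scaling and the model come from \cite{Be05,HMZ26}. Observation (1) uses the standard
criterion for strong resolvent convergence \cite[Theorems VIII.20 and VIII.25]{RS80}.
The basic estimate is that of Morrey, Kohn and H\"ormander \cite{Mo58,FK72,Ho65},
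and the use of tangential derivatives follows Kohn and Nirenberg \cite{KN65}. The
passage from single forms to kernels is the extremal argument familiar from Bergman
kernels, as in \cite{Be05}. Related bounds for eigenforms and for families of
$\dbar$-Neumann problems appear in \cite{FZ19,Up26}.

Section~\ref{prelim} fixes the setting. Section~\ref{secmodel} treats the model
domain, and Section~\ref{secmain} proves the scaling limit.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\R_+=(0,\infty)$, $\R_-=(-\infty,0)$ and $x^\pm=\max(\pm x,0)$.
\emph{Smooth convergence} means uniform convergence of all derivatives on compact
sets. On a manifold with boundary, compact sets and compact supports may meet the
boundary.

Let $\Lambda=\bigoplus_q\Lambda^q$ be the exterior algebra on orthonormal generators
$e^1,\dots,e^n$, with its basis $e^J$. Put $\ee_j=e^j\wedge$ and $\iota_j=\ee_j^*$,
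so that $\iota_l\ee_j+\ee_j\iota_l=\delta_{jl}$. The projections onto tangential and
normal forms are $\Pi^\tau=\iota_n\ee_n$ and $\Pi^\nu=\ee_n\iota_n$.

\subsection{The \texorpdfstring{$\dbar$}{dbar}-Neumann Laplacian}
Let $M'$ be a Hermitian manifold of dimension $n$ with volume form $dv_{M'}$, and let
$(L,h^L)$ be a holomorphic Hermitian line bundle on it. Let $M=\{r<0\}\Subset M'$,
where $r$ is smooth and $|dr|=1$ on $X=\pa M$. If $s$ is a local holomorphic frame of
$L$, write $|s|^2=e^{-\phi}$. The restrictions of $\pa\dbar r$ and $\pa\dbar\phi$ to
$T^{1,0}_xX$ define Hermitian endomorphisms $\dot{\mathcal L}_x$ and
$\dot{\mathcal R}^L_{b,x}$.

Condition $Z(q)$ requires that, for each $x\in X$, at least $n-q$ of the eigenvalues
$\lambda_j$ of $\dot{\mathcal L}_x$ be positive or at least $q+1$ be negative. By
counting indices, it gives
\begin{equation}\label{kappa}
\kappa_J:=\sum_{j\in J}\lambda_j^++\sum_{j<n,\ j\notin J}\lambda_j^->0
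\qquad\text{for all }J\subset\{1,\dots,n-1\},\ |J|=q.
\end{equation}

Let $\chi_k$ be smooth positive functions satisfying \eqref{profile}, with
$\chi_k(r)=1$ outside a collar of $X$ on which $dr\neq0$. The index $k$ may run
through any infinite set of positive integers. The metric
$\langle\cdot|\cdot\rangle_k$ on $T^{*0,1}M'$ is the given one multiplied by
$\chi_k(r)$ on the line $\C\,\dbar r$. It is unchanged on the orthogonal complement
of this line, and the two summands remain orthogonal.

The functions $\chi_k^{R,\varepsilon}$ of \cite[\S2.2]{HMZ26} depend on $R>1$, on
$0<\varepsilon<1$, and on a cut-off function $\chi$ equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$. For them, $a_k$ coincides on $[-(1-\varepsilon)\sqrt k,0]$
with
\begin{equation}\label{aR}
a_R(r)=r^2+(1-r^2)\,\chi\Big(\frac{-r-R}{\varepsilon}\Big).
\end{equation}
Thus \eqref{profile} holds with $a=a_R$ if $R$ is fixed. It holds with $a=1$ if
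$R=R_k\to\infty$ and $R_k=o(\sqrt k)$.

The $L^2$ product on $L^k$-valued forms of all degrees $(0,\bullet)$ is defined by
$\langle\cdot|\cdot\rangle_k$, $h^{L^k}$ and $dv_{M'}$. Let $\dbar$ be the maximal
closed extension and $\dbar^*$ its Hilbert space adjoint. As for any Hilbert complex
\cite[\S2]{BL92}, the operator
\[
D_k=k^{-1/2}(\dbar+\dbar^*),\qquad \Dom D_k=\Dom\dbar\cap\Dom\dbar^*,
\]
is self-adjoint. Its square in degree $q$ is $\frac1k\Box^q_k$, where $\Box_k^q$ is
the $\dbar$-Neumann Laplacian.

\subsection{Two classical results}
The following hold for any Hermitian metrics and any smooth volume form, since a
change of volume form can be absorbed in the fiber metric.

\begin{lem}[{H\"ormander \cite[\S\S1.2, 2.1, 3.1]{Ho65}}]\label{density}
On a domain with smooth boundary, a compactly supported form that is smooth up to
the boundary lies in $\Dom\dbar^*$ if and only if its normal part vanishes on the
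boundary. Every compactly supported element of $\Dom\dbar\cap\Dom\dbar^*$ is a limit
of such forms in the graph norm.
\end{lem}

\begin{thm}[{Kohn, H\"ormander; see \cite[Chapters II and III]{FK72}}]\label{kohn}
Assume $Z(q)$ and fix $k$. Then $\Box^q_k$ has an orthonormal basis of eigenforms
that are smooth on $\ol M$, and its eigenvalues tend to infinity.
\end{thm}

\section{The heat equation on the model domain}\label{secmodel}

Fix real numbers $\lambda_j$, a Hermitian form $\phi_0(z)$ on $\C^{n-1}$, and a
profile $a$. The coordinates $z$, $\theta=\re z_n$ and
$r=\im z_n+\sum\lambda_j|z_j|^2$ identify $\ol M_0$ with the half-space $\{r\le0\}$,
whose boundary we call $X_0$. Points are written $\bz=(z,\theta,r)$ and
$\bw=(w,\sigma,s)$. We use the volume form $dv=2^{n-1}dx\,d\theta\,dr$, where $dx$ is
Lebesgue measure on $\C^{n-1}$.

Declare the $\dbar$-closed forms $e^j=d\ol z_j$ $(j<n)$ and
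$e^n=\sqrt{2/a}\;\dbar r$ to be orthonormal. The dual frame is
\[
\ol Z_j=\pa_{\ol z_j}+i\lambda_jz_j\pa_\theta\quad(j<n),\qquad
\ol Z_n=\sqrt{a/2}\,(\pa_r-i\pa_\theta).
\]
Multiplication by $e^{-\phi_0/2}$ identifies the $L^2$ space of forms with weight
$e^{-\phi_0}$ with $\mathcal H=L^2(M_0,dv;\Lambda)$, and turns $\dbar$ into
\begin{equation}\label{dbar0}
\dbar_0=\sum_{j=1}^n\ee_j\big(\ol Z_j+\tfrac12\ol Z_j\phi_0\big).
\end{equation}
Let $\cD_a=\dbar_0+\dbar_0^*$ be the associated self-adjoint operator, and let
$\cK_a(t,\bz,\bw)$ be the distribution kernel of $e^{-t\cD_a^2}$ in degree $q$. The
heat kernel of the operator $\Box^q_{\phi_0}$ of \cite{HMZ26} is then
$e^{(\phi_0(z)-\phi_0(w))/2}\cK_1(t,\bz,\bw)$.

For $\eta\in\R$, let $\dot R^\eta$ be the endomorphism associated with the Hermitian
form $\Phi_\eta=\phi_0-2\eta\sum\lambda_j|z_j|^2$. In unitary coordinates on
$\C^{n-1}$ in which $\Phi_\eta=\sum\rho_j|z_j|^2$, put
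$\varTheta^\eta=\sum_{j<n}\rho_j\ee_j\iota_j$ and
\begin{align}
G_\eta(t)&=\frac{\det\dot R^\eta}{\det(1-e^{-t\dot R^\eta})}\,e^{-t\varTheta^\eta}
\in\operatorname{End}(\Lambda^q),\label{G}\\
\mathcal M_\eta(t,z,w)&=\exp\sum_{j<n}\Big(-\frac{\rho_j}2\coth\Big(\frac{t\rho_j}2\Big)
|z_j-w_j|^2+i\rho_j\im(z_j\ol w_j)\Big).\notag
\end{align}
Both are extended by continuity to $\rho_j=0$. With
$g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, put
\begin{align}
h^\nu_\eta(t,r,s)&=e^{-t\eta^2/2}\big(g_t(r-s)-g_t(r+s)\big),\notag\\
h^\tau_\eta(t,r,s)&=e^{-t\eta^2/2}\big(g_t(r-s)+g_t(r+s)\big)
-\frac{2\eta}{\sqrt\pi}\,e^{-\eta(r+s)}
\int_{-\infty}^{\frac{r+s-t\eta}{\sqrt{2t}}}e^{-\gamma^2}d\gamma.\label{htau}
\end{align}

\begin{thm}\label{modelthm}
For $t>0$,
\begin{equation}\label{model}
\cK_1(t,\bz,\bw)=\frac1{(2\pi)^n}\int_\R e^{i\eta(\theta-\sigma)}
\mathcal M_\eta(t,z,w)\,G_\eta(t)
\big(h^\tau_\eta(t,r,s)\Pi^\tau+h^\nu_\eta(t,r,s)\Pi^\nu\big)\,d\eta,
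\end{equation}
where the integral is the limit, in distributions, of the integrals over
$[-\delta,\delta]$ as $\delta\to\infty$. Under $Z(q)$ it converges absolutely and
locally uniformly on $\R_+\times\ol M_0\times\ol M_0$.
\end{thm}

\subsection{A core for the model operator}
Let
\[
\cC=\{v\in\mathscr C^\infty_c(\ol M_0,\Lambda):\ \iota_nv=0\text{ on }X_0\}.
\]

\begin{lem}\label{core}
For every profile $a$, the space $\cC$ is a core for $\cD_a$.
\end{lem}

\begin{proof}
We use the cut-off argument of \cite{AV65}. Take
$\psi\in\mathscr C_c^\infty(\ol M_0)$ equal to $1$ near $0$, and put
$\psi_N=\psi(z/N,\theta/N^2,r/N^2)$. On its support $|z|\le CN$ and
$\sqrt a\le CN^2$. So the matrices $[\cD_a,\psi_N]$ are bounded uniformly in $N$, and
they vanish on any given compact set for large $N$. By dominated convergence,
$\psi_Nu\to u$ in the graph norm for all $u\in\Dom\cD_a$. Now apply
Lemma~\ref{density} to $\psi_Nu$.
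\end{proof}

\subsection{Separation of variables}

\begin{proof}[Proof of Theorem~\ref{modelthm}]
Let $\Lambda'$ be generated by $e^1,\dots,e^{n-1}$. The Fourier transform in $\theta$
writes $\mathcal H$ as a direct integral over $\eta\in\R$ with fiber
$L^2(\C^{n-1},\Lambda')\otimes L^2(\R_-,\C\oplus\C e^n)$. It replaces $\pa_\theta$ by
$i\eta$. Hence on $\cC$ the operator $\cD_1$ acts fiberwise as
$D_\eta=D'_\eta\otimes1+(-1)^{\deg}\otimes D''_\eta$, where
\begin{gather*}
D'_\eta=\sum_{j<n}(\ee_jb_j+\iota_jb_j^*),\qquad
b_j=\pa_{\ol z_j}+\tfrac12\pa_{\ol z_j}\Phi_\eta,\\
D''_\eta=\tfrac1{\sqrt2}\big(\ee_n(\pa_r+\eta)+\iota_n(-\pa_r+\eta)\big).
\end{gather*}
Here $D'_\eta$ is essentially self-adjoint on $\mathscr C_c^\infty$, and $D''_\eta$
is self-adjoint on $H^1(\R_-)\oplus H^1_0(\R_-)e^n$. The two summands of $D_\eta$
anticommute. So $D_\eta$ is self-adjoint on the intersection of their domains, and
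\[
D_\eta^2=(D'_\eta)^2\otimes1+1\otimes(D''_\eta)^2.
\]
(To justify this, restrict to products of bounded spectral subspaces of
$(D'_\eta)^2$ and $(D''_\eta)^2$.) The $D_\eta$ depend affinely on $\eta$ on a common
core, so they form a measurable family. Their direct integral is a self-adjoint
extension of $\cD_1|_\cC$, and equals $\cD_1$ by Lemma~\ref{core}. Therefore
$e^{-t\cD_1^2}$ acts fiberwise as $e^{-t(D'_\eta)^2}\otimes e^{-t(D''_\eta)^2}$.

In coordinates diagonalizing $\Phi_\eta$ we have $[b_j,b_l^*]=\rho_j\delta_{jl}$,
so $(D'_\eta)^2=\sum b_j^*b_j+\varTheta^\eta$. By Mehler's formula
\cite[Appendix E.2]{MM07}, its heat kernel with respect to $2^{n-1}dx$ is
$(2\pi)^{1-n}\mathcal M_\eta G_\eta$.

The operator $(D''_\eta)^2$ is $\frac12(\eta^2-\pa_r^2)$. Its boundary condition is
$f(0)=0$ on the normal component and $f'(0)+\eta f(0)=0$ on the tangential one. The
heat kernels of these two problems are classical (see, e.g., \cite{BF05}) and are
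$h_\eta^\nu$ and $h^\tau_\eta$. We verify the second. Completing the square shows
that the last term of \eqref{htau}, with its sign, is
\begin{equation}\label{I}
-2\eta\,e^{-t\eta^2/2}I_t(r+s),\qquad
I_t(x)=\int_{-\infty}^0e^{\eta\gamma}g_t(x+\gamma)\,d\gamma.
\end{equation}
For $x<0$, the function $I_t$ solves $\pa_tI_t=\frac12\pa_x^2I_t$ and decays like a
Gaussian as $t\to0$ or $x\to-\infty$. Also $(\pa_x+\eta)I_t=g_t$. Thus $h^\tau_\eta$
satisfies the heat equation and the initial condition, and at $r=0$
\begin{equation}\label{robin}
(\pa_r+\eta)h^\tau_\eta=e^{-t\eta^2/2}\big(2\eta g_t(s)-2\eta g_t(s)\big)=0.
\end{equation}

By Fourier inversion, the integral \eqref{model} over $[-\delta,\delta]$ is the
kernel of $e^{-t\cD_1^2}\mathbf 1_{[-\delta,\delta]}(-i\pa_\theta)$. These operators
tend strongly to $e^{-t\cD_1^2}$, which proves the first assertion.

For the second, let $t$ stay in a compact subset of $\R_+$. We have
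$|\mathcal M_\eta|\le1$. Using \eqref{I} for $\eta\ge0$ and \eqref{htau} for
$\eta<0$, we find
\[
|h^\nu_\eta|\le Ce^{-t\eta^2/2},\qquad |h^\tau_\eta|\le Ce^{-t\eta^2/2}+2\eta^-.
\]
The eigenvalues of $G_\eta$ are
$\prod_{j\in J}\beta(-\rho_j)\prod_{j\notin J}\beta(\rho_j)$, where $|J|=q$, the
products run over $j<n$, and
\[
0<\beta(\rho):=\frac{\rho}{1-e^{-t\rho}}\le(t^{-1}+|\rho|)\,e^{-t\rho^-}.
\]
With a suitable ordering, $\rho_j=-2\eta\lambda_j+O(1)$ by the min-max principle. So
$G_\eta$ grows at most polynomially, and as $\eta\to-\infty$ its eigenvalues on
tangential forms are $O(|\eta|^{n-1}e^{-2t\kappa_J|\eta|})$. By \eqref{kappa}, the
integrand in \eqref{model} decays exponentially.
\end{proof}

\begin{rem}\label{sign}
In \cite[Theorems 3.1, 3.4 and 4.1]{HMZ26} the last term of \eqref{htau} carries a
plus sign. With that sign the two terms in \eqref{robin} add up instead of
cancelling, and the boundary condition fails.
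\end{rem}

\section{Heat kernel asymptotics near the boundary}\label{secmain}

Fix $x\in X$. Let $\lambda_j$ be the eigenvalues of $\dot{\mathcal L}_x$, and let
$\phi_0$ be the Hermitian form of $\dot{\mathcal R}^L_{b,x}$ in a corresponding
orthonormal eigenbasis. Then
$\dot R^\eta=\dot{\mathcal R}^L_{b,x}-2\eta\dot{\mathcal L}_x$ in \eqref{G}. We denote
by $K_k(t,\bz,\bw)$ the rescaled kernel of $e^{-\frac tk\Box^q_k}$, defined in
\eqref{Kk} below.

\begin{thm}\label{main}
Let $0\le q\le n$, and assume condition $Z(q)$ and \eqref{profile}.
\begin{enumerate}
\item[(i)] The kernel $\cK_a$ is smooth, and $K_k\to\cK_a$ smoothly on
$\R_+\times\ol M_0\times\ol M_0$.
\item[(ii)] If $a=1$, the limit is \eqref{model}. In particular, let $r\le0$ and let
$y_k$ be the point with coordinates $(0,0,r/k)$ in the chart at $x$. Then, in the
orthonormal frames \eqref{frame},
\begin{align*}
\lim_{k\to\infty}k^{-n-1}&e^{-\frac tk\Box^q_k}(y_k,y_k)
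=\frac{1+e^{-2r^2/t}}{(2\pi)^n\sqrt{2\pi t}}
\int_\R e^{-t\eta^2/2}G_\eta(t)\Pi^\tau\,d\eta\\
&-\frac{2}{(2\pi)^n\sqrt\pi}\int_\R\eta e^{-2r\eta}
\Big(\int_{-\infty}^{\frac{2r-t\eta}{\sqrt{2t}}}e^{-\gamma^2}d\gamma\Big)
G_\eta(t)\Pi^\tau\,d\eta\\
&+\frac{1-e^{-2r^2/t}}{(2\pi)^n\sqrt{2\pi t}}
\int_\R e^{-t\eta^2/2}G_\eta(t)\Pi^\nu\,d\eta.
\end{align*}
\item[(iii)] For the metrics $\chi_k^{R,\varepsilon}$ with $R$ fixed, the limit is
$\cK_{a_R}$, and $\cK_{a_R}\to\cK_1$ smoothly as $R\to\infty$.
\end{enumerate}
\end{thm}

\subsection{Coordinates and frames}
Choose holomorphic coordinates $(z,z_n)$ on a small neighborhood $U$ of $x$, centered
at $x$, and a holomorphic frame $s$ of $L$. We require that
$dz_1,\dots,dz_{n-1},\sqrt2\,\pa r$ be orthonormal at $x$ and that
\begin{equation}\label{normal}
r=\im z_n+\sum_{j<n}\lambda_j|z_j|^2+O_3,\qquad \phi=\phi_0(z)+O_3,
\end{equation}
where $O_3=O(|z|^3+|z||z_n|+|z_n|^2)$. To achieve this, make a linear change of
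coordinates, then absorb the remaining pluriharmonic terms of degree at most two of
$r$ and $\phi$ into $z_n$ and $s$.

We use $(z,\theta,r)$ as real coordinates, where $\theta=\re z_n$ and $r$ is the
defining function of $M$. Then $U\cap\ol M$ is a neighborhood of $0$ in the
half-space $\ol M_0$, and $dv_{M'}=\mu\,dv$ with $\mu$ smooth and $\mu(0)=1$.

Let $\ol\omega^1,\dots,\ol\omega^n$ be an orthonormal frame of $T^{*0,1}M'$ for the
fixed metric, with $\ol\omega^j(x)=d\ol z_j$ for $j<n$ and
$\ol\omega^n=\dbar r/|\dbar r|$. Then
\begin{equation}\label{frame}
e_k^j=\ol\omega^j\quad(j<n),\qquad e_k^n=\chi_k(r)^{-1/2}\,\ol\omega^n
\end{equation}
is orthonormal for $\langle\cdot|\cdot\rangle_k$. Put
$F_k(z,\theta,r)=(z/\sqrt k,\theta/k,r/k)$ and $\Omega_k=F_k^{-1}(U\cap\ol M)$. Any
compact subset of $\ol M_0$ lies in $\Omega_k$ for large $k$. If $u$ is a form on $M$
and $u=\sum_Ju_J\,e_k^J\otimes e^{k\phi/2}s^k$ on $U\cap M$, set
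\[
S_ku=k^{-(n+1)/2}\sum_J\big((\mu^{1/2}u_J)\circ F_k\big)\,e^J\quad\text{on }\Omega_k,
\]
and $S_ku=0$ elsewhere. Thus $S_k$ is restriction to $U\cap M$ followed by a unitary
map onto $L^2(\Omega_k,\Lambda)\subset\mathcal H$. In particular $\|S_k\|\le1$, and
$S_kS_k^*\to1$ strongly. Define
\begin{equation}\label{Kk}
K_k(t,\cdot,\cdot)=\text{the kernel of }S_k\,e^{-\frac tk\Box_k^q}\,S_k^*.
\end{equation}
Explicitly, $K_k$ is the matrix of $e^{-\frac tk\Box^q_k}(F_k\bz,F_k\bw)$ in these
unitary frames, multiplied by $k^{-n-1}(\mu(F_k\bz)\mu(F_k\bw))^{1/2}$.

\begin{rem}
The kernel $A_{(k)}$ of \cite{HMZ26}, whose normal components are also normalized by
\eqref{frame}, is $K_k$ multiplied by
$(\mu(F_k\bz)\mu(F_k\bw))^{-1/2}e^{k(\phi(F_k\bz)-\phi(F_k\bw))/2}$. By \eqref{normal}
and Taylor's formula, $\mu\circ F_k\to1$ and $k\phi\circ F_k\to\phi_0$ smoothly. So
$K_k\to\cK_1$ is the same assertion as $A_{(k)}\to e^{-t\Box^q_{\phi_0}}$.
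\end{rem}

\subsection{Scaling and strong convergence}
For a vector field $W$, we write $W^*$ for its formal adjoint with respect to $dv$.
It equals $-\ol W$ plus a function.

\begin{lem}\label{scaling}
The map $S_k$ transforms $D_k$ into a differential operator
\[
D_{(k)}=\sum_{j=1}^n(\ee_jW_j+\iota_jW_j^*)+\Gamma_k
\]
on $\Omega_k$, and its boundary condition into $\iota_nv=0$ on $X_0$. Here $\Gamma_k$
is a matrix function, and the $W_j$ are vector fields depending on $k$, with $W_jr=0$
for $j<n$. As $k\to\infty$, $W_j\to\ol Z_j$ smoothly, and the coefficients of
$D_{(k)}$ converge smoothly to those of $\cD_a$.
\end{lem}

\begin{proof}
Let $V_1,\dots,V_n$ be the frame dual to $\ol\omega^1,\dots,\ol\omega^n$. The frame
dual to \eqref{frame}, pulled back by $F_k$ and divided by $\sqrt k$, is
\[
W_j=k^{-1/2}F_k^*V_j\quad(j<n),\qquad W_n=\sqrt{a_k}\;k^{-1}F_k^*V_n.
\]
At $x$ we have $V_j=\pa_{\ol z_j}$ for $j<n$ and $V_n=(\pa_r-i\pa_\theta)/\sqrt2$. For
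$j<n$ the field $V_j$ annihilates both $r$ and $z_n$, so \eqref{normal} gives
\[
V_j\theta=-iV_j\im z_n=i\lambda_jz_j+O(|z|^2+|\theta|+|r|).
\]
Taylor's formula and \eqref{profile} now show that $W_j\to\ol Z_j$ smoothly for
all $j$.

The operator $k^{-1/2}\dbar$ is transformed into
\[
\sum_j\ee_j\Big(W_j+\tfrac12W_j\big((k\phi-\log\mu)\circ F_k\big)\Big)+k^{-1/2}P_k,
\]
where $P_k$ is the matrix of the forms $\dbar e_k^J$ in the frame \eqref{frame},
composed with $F_k$. We have $\dbar e^j_k=\dbar\ol\omega^j$ for $j<n$, and
$\dbar e^n_k=-\dbar\log|\dbar r|\wedge e_k^n$ because
$\dbar(\chi_k(r))\wedge\dbar r=0$. So the entries of $P_k$ are sums of fixed smooth
functions composed with $F_k$, some of them multiplied by $(a_k/k)^{1/2}$. Hence
$k^{-1/2}P_k\to0$ smoothly, and the displayed operator converges to \eqref{dbar0}.
Since $S_k$ is locally unitary, it remains only to add the formal adjoint. The
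boundary condition is given by Lemma~\ref{density}.
\end{proof}

\begin{prop}\label{strong}
For every continuous function $\varphi$ on $\R$ vanishing at infinity,
$S_k\varphi(D_k)S_k^*\to\varphi(\cD_a)$ strongly. Condition $Z(q)$ is not required.
\end{prop}

\begin{proof}
The functions $\varphi\in\mathscr C_0(\R)$ such that
\[
\|\varphi(D_k)S_k^*f-S_k^*\varphi(\cD_a)f\|\to0\qquad\text{for all }f\in\mathcal H
\]
form a closed subalgebra. Let $v\in\cC$ and $f=(\cD_a\pm i)v$. For large $k$ we have
$S_k^*v\in\Dom D_k$ and
\[
(D_k\pm i)^{-1}S_k^*f-S_k^*v=(D_k\pm i)^{-1}S_k^*(\cD_a-D_{(k)})v.
\]
The right side tends to zero in norm by Lemma~\ref{scaling}, and such $f$ are dense
by Lemma~\ref{core}. So the subalgebra contains the functions
$\xi\mapsto(\xi\pm i)^{-1}$. By the Stone--Weierstrass theorem it is all of
$\mathscr C_0(\R)$. Finally apply $S_k$ and use $S_kS_k^*\to1$.
\end{proof}

\subsection{Uniform estimates}
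From now on we assume $Z(q)$. Fix $\zeta\in\mathscr C^\infty_c(\ol M_0)$ with
$0\le\zeta\le1$, and write $D=D_{(k)}$. We take $k\ge k_0$, with $k_0$ depending on
$\zeta$. The constants implied by $\lesssim$ may depend on $\zeta$ and on the number
of derivatives, but not on $k$, on the form, or on the parameter $E$ below.

By Lemma~\ref{scaling}, the fields $W_j,\ol W_j$ form a frame near $\supp\zeta$ which
converges smoothly to a frame. We write $\|Wv\|^2=\sum_j\|W_jv\|^2$, and
$\|\cdot\|_{X_0}$ for the $L^2$ norm on the boundary. Green's formula reads
\[
(W_jf,g)-(f,W_j^*g)=\int_{X_0}(W_jr)f\ol g,
\]
and its right side vanishes for $j<n$.

The next lemma is the classical basic estimate. We give the proof in order to see
that the constant is uniform.

\begin{lem}\label{basic}
If $v\in\cC$ has degree $q$ and $\supp v\subset\supp\zeta$, then
\[
\|Wv\|+\|v\|_{X_0}\lesssim\|Dv\|+\|v\|.
\]
\end{lem}

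\begin{proof}
Let $\cE$ stand for any quantity bounded by
$o(1)\|v\|_{X_0}^2+C\|v\|(\|Wv\|+\|v\|)$, where $o(1)\to0$ as $k\to\infty$,
independently of $v$. Let $f,g$ be components of $v$. Expand
$[W_j,W_l^*]=\sum_p(\alpha_pW_p+\beta_p\ol W_p)+\gamma$ and integrate the terms with
$\ol W_p$ by parts. This gives
\begin{equation}\label{comm}
([W_j,W_l^*]f,g)=\int_{X_0}c_{jl}\,f\ol g+\cE,\qquad c_{jl}=\beta_n\ol W_nr.
\end{equation}
For $j,l<n$ we have $c_{jl}\to\lambda_j\delta_{jl}$, because
\[
-[\ol Z_j,Z_l]=2i\lambda_j\delta_{jl}\pa_\theta
=\lambda_j\delta_{jl}\sqrt{2/a}\,(Z_n-\ol Z_n).
\]

Put $v_j=\iota_jv$. By the anticommutation relations and Green's formula,
\begin{align*}
\Big\|\sum_j\ee_jW_jv\Big\|^2+\Big\|\sum_j\iota_jW_j^*v\Big\|^2
&=\|Wv\|^2+\sum_{j,l}\big((W_l^*v_l,W_j^*v_j)-(W_jv_l,W_lv_j)\big)\\
&=\|Wv\|^2+\sum_{j,l}([W_j,W_l^*]v_l,v_j).
\end{align*}
No boundary terms arise, since on $X_0$ we have $v_n=0$ and $W_jv_n=0$ for $j<n$. The
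left side is $\|(D-\Gamma_k)v\|^2$, as the two sums have different degrees. By
\eqref{comm}, and again because $v_n=0$ on $X_0$,
\begin{equation}\label{MKH}
\|(D-\Gamma_k)v\|^2=\|Wv\|^2
+\sum_{J\not\ni n}\Big(\sum_{j\in J}\lambda_j\Big)\|v_J\|_{X_0}^2+\cE.
\end{equation}
For $j<n$, \eqref{comm} also gives
$0\le\|W_j^*v_J\|^2=\|W_jv_J\|^2+\lambda_j\|v_J\|^2_{X_0}+\cE$. Hence
$\|W_jv_J\|^2\ge\lambda_j^-\|v_J\|^2_{X_0}+\cE$. Apply this to the part
$(1-\delta)\|Wv\|^2$ of \eqref{MKH}, where $0<\delta<1$:
\[
\|(D-\Gamma_k)v\|^2\ge\delta\|Wv\|^2
+\sum_{J\not\ni n}\Big(\kappa_J-\delta\sum_{j<n}\lambda_j^-\Big)\|v_J\|_{X_0}^2+\cE.
\]
By \eqref{kappa} we can fix $\delta$ so that all coefficients are positive. For large
$k$ the error $\cE$ is then absorbed, at the cost of a term $C\|v\|^2$.
\end{proof}

Let $\mathscr H_k(E)$ be the span of the eigenforms of $\frac1k\Box^q_k$ with
eigenvalue at most $E$. We use the pointwise notation
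$|f|_m=\sum_{|\alpha|\le m}|\pa^\alpha f|$.

\begin{prop}[Bernstein inequality]\label{bernstein}
For all $m\ge0$, $E\ge1$ and $u\in\mathscr H_k(E)$,
\[
\big\|\zeta^{2m}|S_ku|_m\big\|\lesssim E^m\|u\|.
\]
\end{prop}

\begin{proof}
Let $\mathcal B$ be the image under $S_k$ of the unit ball of $\mathscr H_k(E)$,
regarded as a set of forms on $\Omega_k$. By Theorem~\ref{kohn}, it is a bounded
subset of a finite dimensional space of smooth forms. So the numbers
\[
A_m=\sup_{u\in\mathcal B}\big\|\zeta^{2m}|u|_m\big\|,\qquad
B_m=A_m+\sup_{u\in\mathcal B}\big\|\zeta^{2m+1}|Du|_m\big\|
\]
are finite. The spectral theorem gives $A_0\le1$ and $B_0\le2E^{1/2}$. Since
$\mathscr H_k(E)\subset\Dom D_k^2$ is invariant under $D_k^2$, every $u\in\mathcal B$
satisfies
\begin{equation}\label{invariant}
E^{-1}D^2u\in\mathcal B,\qquad \iota_nu=\iota_nDu=0\ \text{ on }X_0.
\end{equation}

Let $T^\alpha$ denote a coordinate derivative not involving $\pa_r$. It preserves the
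condition $\iota_nf=0$ on $X_0$. For smooth $f$, $m\ge1$ and $|\alpha|\le m$, we have
on $\supp\zeta$
\begin{equation}\label{pointwise}
|[D,T^\alpha]f|\lesssim|f|_m,\qquad
|f|_m\lesssim\sum_{|\beta|\le m}|T^\beta f|+|Df|_{m-1}.
\end{equation}
The first inequality is the Leibniz rule. For the second, note that the coefficient
of $\pa_r$ in $D$ tends to the invertible matrix $\sqrt{a/2}\,(\ee_n-\iota_n)$. So
$\pa_rf$ is a combination of $Df$, $f$ and the first tangential derivatives of $f$,
and one argues by induction on the number of $r$-derivatives.

\smallskip
\emph{Step 1. For $m\ge1$,}
\begin{equation}\label{step1}
B_m\lesssim E^{1/2}A_m+EA_{m-1}.
\end{equation}
Let $u\in\mathcal B$ and $|\alpha|\le m$. Put $f=T^\alpha u$ and $g=T^\alpha Du$. By
\eqref{invariant} both satisfy the boundary condition, so
$(Df,\zeta^{4m+2}g)=(f,D(\zeta^{4m+2}g))$. Therefore
\begin{align*}
\|\zeta^{2m+1}g\|^2&=(g-Df,\zeta^{4m+2}g)+(f,D(\zeta^{4m+2}g))\\
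&\lesssim\int\zeta^{4m+1}|u|_m\big(|Du|_m+|D^2u|_m\big)\,dv\le A_m(B_m+EA_m).
\end{align*}
The second inequality in \eqref{pointwise}, applied to $Du$, now yields
\[
B_m^2\lesssim A_mB_m+EA_m^2+E^2A_{m-1}^2.
\]
As $B_m$ is finite, \eqref{step1} follows.

\smallskip
\emph{Step 2. For $m\ge1$,}
\begin{equation}\label{step2}
A_m^2\lesssim B_{m-1}(B_{m-1}+B_m).
\end{equation}
Let $u\in\mathcal B$. Lemma~\ref{basic}, applied to $\zeta^{2l+1}T^\alpha u$, gives
\begin{equation}\label{trace}
\|\zeta^{2l+1}WT^\alpha u\|+\|\zeta^{2l+1}T^\alpha u\|_{X_0}\lesssim B_l
\qquad(|\alpha|\le l).
\end{equation}
It remains to control the conjugate fields. Let $f$ be a component of $T^\alpha u$
with $|\alpha|\le m-1$. If $W_j=\sum_pc_p\pa_p$ in real coordinates, then
\[
|\ol W_jf|^2-|W_jf|^2
=\sum_{p,p'}(\ol c_pc_{p'}-c_p\ol c_{p'})\,\pa_pf\,\pa_{p'}\ol f.
\]
Multiply by $\zeta^{4m}$ and integrate $\pa_{p'}$ by parts. The coefficients are
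antisymmetric in $p,p'$. So the second derivatives of $f$ cancel, and $\pa_rf$ does
not occur in the boundary term. We obtain
\[
\|\zeta^{2m}\ol W_jf\|^2\lesssim\|\zeta^{2m}W_jf\|^2+\int\zeta^{4m-1}|f||f|_1\,dv
+\|\zeta^{2m-1}f\|_{X_0}\sum_{|\beta|=1}\|\zeta^{2m+1}T^\beta f\|_{X_0}.
\]
By \eqref{trace} with $l=m-1$ and $l=m$, the right side is
$\lesssim B_{m-1}^2+A_{m-1}A_m+B_{m-1}B_m$. Since the $W_j,\ol W_j$ form a frame, we
conclude that
\[
\|\zeta^{2m}T^\beta u\|^2\lesssim B_{m-1}(B_{m-1}+B_m)\qquad(|\beta|\le m).
\]
The second inequality in \eqref{pointwise}, applied to $u$, gives \eqref{step2}.

\smallskip
\emph{Step 3.} We show by induction that $A_m\lesssim E^m$ and
$B_m\lesssim E^{m+1/2}$. This holds for $m=0$. If it holds for $m-1$, then
\eqref{step1} and \eqref{step2} give
\[
A_m^2\lesssim E^{m-1/2}\big(E^m+E^{1/2}A_m\big)\le E^{2m}+E^mA_m.
\]
Hence $A_m\lesssim E^m$, and then $B_m\lesssim E^{m+1/2}$ by \eqref{step1}.
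\end{proof}

\subsection{Convergence of the heat kernels}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $Q\subset\ol M_0$ be compact, and take $\zeta=1$ near $Q$. By
Proposition~\ref{bernstein} and the Sobolev embedding theorem on the half-space,
\[
|\pa^\alpha S_ku(\bz)|\lesssim E^{|\alpha|+n+1}\|u\|
\qquad(u\in\mathscr H_k(E),\ \bz\in Q,\ E\ge1).
\]
Let $u_i$ be an orthonormal eigenbasis of $\frac1k\Box_k^q$, with eigenvalues $E_i$.
The squared norm of a linear functional is the sum of its squared moduli on an
orthonormal basis. Applying this to each component of $\pa^\alpha S_ku(\bz)$, we get
\[
\sum_{E_i\le E}|\pa^\alpha S_ku_i(\bz)|^2\lesssim E^{2|\alpha|+2n+2}.
\]
Now $K_k(t,\bz,\bw)=\sum_ie^{-tE_i}S_ku_i(\bz)\,(S_ku_i(\bw))^*$. Group the terms with
$N-1\le E_i<N$ and apply the Cauchy--Schwarz inequality. On $Q\times Q$ this gives
\[
|\pa_t^l\pa_\bz^\alpha\pa_\bw^\beta K_k|
\lesssim\sum_{N=1}^\infty N^{l+|\alpha|+|\beta|+2n+2}\,e^{-t(N-1)}.
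\]
The right side is independent of $k$ and locally bounded for $t>0$. By the
Arzel\`a--Ascoli theorem, every subsequence of $K_k$ has a smoothly convergent
subsequence. By Proposition~\ref{strong} with $\varphi(\xi)=e^{-t\xi^2}$, its limit
can only be $\cK_a$. This proves (i).

(ii) Combine (i) with Theorem~\ref{modelthm}, and set $\bz=\bw=(0,0,r)$.

(iii) The first assertion follows from (i) and \eqref{aR}. For the second, let
$R_i\to\infty$, and fix a $\mathscr C^l$ norm on a compact set. By (i), we can choose
an increasing sequence $k_i\ge R_i^4$ such that the kernel $K_{k_i}$ formed with
$R=R_i$ is within $1/i$ of $\cK_{a_{R_i}}$ in this norm. The sequence of metrics
$\chi_{k_i}^{R_i,\varepsilon}$ has profile $1$. So $K_{k_i}\to\cK_1$ by (i), and hence
$\cK_{a_{R_i}}\to\cK_1$.
\end{proof}

\begin{rem}\label{fixedR}
For fixed $R$, one cannot replace $\cK_{a_R}$ by $\cK_1$, even on the set $\{r>-R\}$
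where $a_R=1$. Take $n=q=1$, so that $Z(q)$ holds, and take $0\le\chi\le1$, so that
$a_R\ge1$. Let $a$ be either $1$ or $a_R$. For $u\in\cC$ of degree one and
$v=\sqrt a\,u$, we have $\|\cD_au\|^2=\frac12\|\nabla v\|^2$. Let $f\ge0$ be a nonzero
test function supported in $\{-R<r<0\}$. By Lemma~\ref{core} and the variational
formula for the resolvent,
\[
\int_0^\infty e^{-t}(e^{-t\cD_a^2}f,f)\,dt
=\sup_{v\in H^1_0(M_0)}\Big(2\re(f,v)-\tfrac12\|\nabla v\|^2-\|a^{-1/2}v\|^2\Big).
\]
For $a=1$ the supremum is attained at the solution $v_1\in H_0^1$ of
$(1-\frac12\Delta)v_1=f$, which is positive throughout $M_0$ by the maximum
principle. Inserting $v_1$ shows that the supremum for $a_R$ is larger by at least
$\int(1-a_R^{-1})v_1^2>0$. So for some $t$ the kernels $\cK_{a_R}$ and $\cK_1$ differ
on $\supp f\times\supp f$.
\end{rem}

\begin{thebibliography}{LMMW26}

\bibitem[AV65]{AV65} A. Andreotti and E. Vesentini, \emph{Carleman estimates for the
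Laplace--Beltrami equation on complex manifolds}, Publ. Math. IH\'ES \textbf{25}
(1965), 81--130.

\bibitem[BS87]{BS87} R. Beals and N. K. Stanton, \emph{The heat equation for the
$\dbar$-Neumann problem, I}, Comm. Partial Differential Equations \textbf{12} (1987),
351--413.

\bibitem[Be05]{Be05} R. Berman, \emph{Holomorphic Morse inequalities on manifolds
with boundary}, Ann. Inst. Fourier \textbf{55} (2005), 1055--1103.

\bibitem[Bi87]{Bi87} J.-M. Bismut, \emph{Demailly's asymptotic Morse inequalities: a
heat equation proof}, J. Funct. Anal. \textbf{72} (1987), 263--278.

\bibitem[BF05]{BF05} J. D. Bondurant and S. A. Fulling, \emph{The Dirichlet-to-Robin
transform}, J. Phys. A \textbf{38} (2005), 1505--1532.

\bibitem[BL92]{BL92} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct.
Anal. \textbf{108} (1992), 88--132.

\bibitem[De85]{De85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de
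Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

\bibitem[FK72]{FK72} G. B. Folland and J. J. Kohn, \emph{The Neumann problem for the
Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton Univ. Press, 1972.

\bibitem[FZ19]{FZ19} S. Fu and W. Zhu, \emph{Spectral stability of the
$\dbar$-Neumann Laplacian: domain perturbations}, arXiv:1908.03256.

\bibitem[H\"o65]{Ho65} L. H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[HMZ26]{HMZ26} C.-Y. Hsiao, G. Marinescu and W. Zhu, \emph{Semi-classical
heat kernel asymptotics on complex manifolds with boundary}, arXiv:2606.18689.

\bibitem[HZ23]{HZ23} C.-Y. Hsiao and W. Zhu, \emph{Heat kernel asymptotics for Kohn
Laplacians on CR manifolds}, J. Funct. Anal. \textbf{284} (2023); arXiv:2106.09268.

\bibitem[KN65]{KN65} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value
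problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem[LMMW26]{LMMW26} B. Liu, X. Ma, G. Marinescu and H. Wang, \emph{Heat kernel
asymptotics for sequences of holomorphic line bundles}, arXiv:2612.02019.

\bibitem[MM07]{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and
Bergman kernels}, Progress in Math. 254, Birkh\"auser, 2007.

\bibitem[Mo58]{Mo58} C. B. Morrey, \emph{The analytic embedding of abstract
real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 159--201.

\bibitem[RS80]{RS80} M. Reed and B. Simon, \emph{Methods of modern mathematical
physics I: Functional analysis}, revised ed., Academic Press, 1980.

\bibitem[St80]{S80} N. K. Stanton, \emph{The heat equation for the $\dbar$-Neumann
problem in a strictly pseudoconvex Siegel domain}, J. Analyse Math. \textbf{38}
(1980), 67--112.

\bibitem[Ti97]{T97} J. Tie, \emph{The explicit solution of the $\dbar$-Neumann
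problem in a non-isotropic Siegel domain}, Canad. J. Math. \textbf{49} (1997),
1299--1322.

\bibitem[Up26]{Up26} P. Upadrashta, \emph{Uniform compactness in a family of
$\dbar$-Neumann problems}, arXiv:2611.20249.

\end{thebibliography}

\end{document}
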